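\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\one}{\mathbf 1}
\newcommand{\rr}{\mathbf r}
\newcommand{\ot}{\omega^{\mathrm{time}}}
\newcommand{\oa}{\omega^{\mathrm{age}}}

\begin{document}

\title[Exact rates for birth and death models]{Exact minimax and adaptive rates for birth and death models in a large population limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An age-structured population of initial size $N$, with time-dependent fertility and mortality, is observed over a fixed period without its genealogy. We find the pointwise minimax rates for the death rate and the population density, for all values of the five H\"older exponents of the model. This closes the gaps left by Boumezoued, Hoffmann and Jeunesse. When the smoothness is unknown, the same rates are attained with $N/\log N$ in place of $N$. This loss is unavoidable, except in an explicit regime with bounded ages, where our estimator has no loss at all. The upper bounds use a Bernstein inequality with an $L^2$ variance term, valid for bounded measurable rates.
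\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setting}
A density of smoothness $s$ can be estimated at a point, from $N$ independent observations, with an error of order $N^{-s/(2s+1)}$. If $s$ is unknown, $N$ must be replaced by $N/\log N$ \cite{Lepski,BrownLow}. Now let the observations be the ages of $N$ individuals, and let time run. An individual of age $a$ at time $t$ gives birth at rate $b(t,a)$ and dies at rate $\mu(t,a)$. The empirical age distribution $Z^N_t$, normalised by $N$, approaches the solution of the McKendrick--Von Foerster equation
\begin{equation}\label{pde}
\partial_tg+\partial_ag+\mu g=0,\qquad g(0,\cdot)=g_0,\qquad g(t,0)=\int_0^\infty b(t,a)g(t,a)\,da .
\end{equation}
We observe $(Z^N_t)_{0\le t\le T}$ and wish to recover $g(t_0,a_0)$ and $\mu(t_0,a_0)$. Suppose that $b$ has smoothness $(\alpha,\beta)$ in time and age, that $\mu$ has smoothness $(\gamma,\delta)$, and that $g_0$ has smoothness $\nu$. We ask which exponent takes the place of $s$, and what adaptation costs.

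\subsection{Motivation}
This experiment is an idealisation of the construction of mortality tables from population registers \cite{BHJ,Keiding}. Smoothness is naturally expressed in calendar time and age, whereas individuals move along the diagonal. Moreover, the mother of a newborn is not recorded, so $b$ is a nuisance parameter that cannot be identified. The exact rates tell us whether an irregular fertility harms the estimation of mortality, and whether a single census is as informative about $g$ as a continuous register. In general the answer to both questions is no.

\subsection{Link with the literature}
The problem was posed by Boumezoued, Hoffmann and Jeunesse \cite{BHJ}. They prove a concentration inequality with exponential tails, and deduce adaptive upper bounds of the form $((\log N)^2/N)^{s/(2s+1)}$. Put $m=\max(\gamma,\delta)$, $\mathcal D_U=\{a>t\}$ and $\mathcal D_L=\{a<t\}$. For $\nu\ge m+1$, their exponents are the following \cite[Theorems 18--20]{BHJ}.
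\[
\begin{array}{c|c|c}
\text{target}&\text{exponent attained}&\text{exponent of the lower bound}\\ \hline
\mu\text{ on }\mathcal D_U&\big(\frac1{\min(\gamma,\delta)}+\frac1\delta\big)^{-1}&\big(\frac1\gamma+\frac1\delta\big)^{-1}\\[3pt]
\mu\text{ on }\mathcal D_L&\big(\frac1{\min(\gamma,\delta)}+\frac1{\min(\alpha,\beta,\gamma+1,\delta)}\big)^{-1}&\big(\frac1\gamma+\frac1\delta\big)^{-1}\\[3pt]
g\text{ on }\mathcal D_U&\min(m,\delta+1)&m\\[3pt]
g\text{ on }\mathcal D_L&\min(\alpha,\beta,\gamma+1,\delta)&m
\end{array}
\]
Each row has a polynomial gap for some values of the parameters. They also leave open whether $(\log N)^2$ can be reduced to $\log N$. We know of no later work on these questions.

Della Maestra and Hoffmann \cite{DMH} obtained a Bernstein inequality, and a single logarithm, for McKean--Vlasov diffusions. Their proof uses a change of measure, and their model has no births or deaths. Fan \emph{et al.} \cite{Fan} estimate piecewise constant rates in age-structured populations. For independent individuals, hazard rates with a covariate are studied in \cite{MU,Nielsen,CGG}; the last of these gives adaptive anisotropic rates in integrated loss. Pointwise anisotropic adaptation in white noise is treated by Klutchnikoff \cite{Klu}.

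We borrow several tools: Nelson--Aalen estimators on thin strata \cite{MU}, Boolean sums of smoothing operators \cite{Gordon}, and the selection rules of \cite{KLP,GL}.

\subsection{Results and organisation of the paper}
Let the initial ages be bounded by $A\in(0,\infty]$. The setting of \cite{BHJ} is $A=\infty$. Put
\[
\theta=0\ \text{ if }A=\infty,\qquad \theta=\min(\nu,1)\ \text{ if }A<\infty .
\]
We prove that for independent initial ages and all $\alpha,\beta,\gamma,\delta,\nu>0$, the minimax rate is $N^{-s/(2s+1)}$, where $s$ equals
\begin{equation}\label{exponents}
\begin{aligned}
s_{\mathrm{death}}&=(\gamma^{-1}+\delta^{-1})^{-1}&&\text{for }\mu,\\
s_U&=\min(\nu,m)&&\text{for $g$ on }\mathcal D_U,\\
s_L&=\min(\alpha,\ \beta+\theta,\ \gamma+1,\ \delta+1+\theta,\ m)&&\text{for $g$ on }\mathcal D_L.
\end{aligned}
\end{equation}
The adaptive rate is $(\log N/N)^{s/(2s+1)}$, with one exception. We speak of the \emph{exceptional regime} when the target is $g$ on $\mathcal D_L$,
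\begin{equation}\label{exceptional}
A<\infty\qquad\text{and}\qquad\min(\gamma+1,\delta+1+\theta)<\min(\alpha,\beta+\theta,m).
\end{equation}
There the adaptive estimator attains the minimax rate itself.

Section \ref{sec model} describes the model and states the Bernstein inequality (Theorem \ref{thm conc}). Section \ref{sec est} constructs the estimators and gives oracle inequalities. Section \ref{sec minimax} contains the regularity result behind $s_L$, the lower bounds (Theorem \ref{thm lower}) and the matching upper bounds (Theorem \ref{thm upper}). The proofs occupy Sections \ref{sec proof conc} and \ref{sec proof stat}, and the analytic estimates are in the Appendix.

\section{The microscopic model and its large population limit}\label{sec model}

\subsection{Notation}
Let $\mathcal D=[0,T]\times\R_+$. We write $f_t=f(t,\cdot)$, $\langle\xi,f\rangle=\int f\,d\xi$, $c_\pm=\max(\pm c,0)$, and $|\cdot|_q$ for the $L^q$ norm. Densities are identified with measures. For $\sigma=n+\sigma'$ with $n$ an integer and $0<\sigma'\le1$, the H\"older norm on an interval is
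\[
|f|_{\mathcal H^\sigma}=\sum_{k\le n}|f^{(k)}|_\infty+\sup_{x\ne y}\frac{|f^{(n)}(x)-f^{(n)}(y)|}{|x-y|^{\sigma'}} .
\]
Let $\Delta_yf=f(\cdot+y)-f$ and $\omega_n(f,h)=\sup_{|y|\le h}|\Delta_y^nf|_\infty$. For a function of $(t,a)$, the moduli $\ot_n$ and $\oa_n$ are taken in one variable, uniformly in the other. The Zygmund space $\mathcal C^\sigma$ consists of the bounded continuous functions on $\R$ with $\omega_n(f,h)=O(h^\sigma)$, where $n>\sigma$.

\subsection{Construction of the model}
\begin{assumption}\label{basic}
The functions $b,\mu:\mathcal D\to[0,L]$ are measurable, and $g_0$ is a probability density on $\R_+$.
\end{assumption}

Unless stated otherwise, there are $N$ \emph{founders} at time $0$, with independent ages of law $g_0$. Individuals reproduce and die independently, at rates $b$ and $\mu$. Individual $i$ has a date of birth $c_i\le T$, which for a founder is minus its initial age. We observe
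\[
Z^N_t=N^{-1}\sum_{i\text{ alive at }t}\delta_{t-c_i},\qquad 0\le t\le T .
\]
This is the process constructed from Poisson measures in \cite[Section 2.2]{BHJ}. It reveals the dates of birth and death, but not the parents.

The probability that a member of cohort $c$ is alive at time $t\ge c_+$ is
\[
S(t,c)=\exp\Big(-\int_{c_+}^t\mu(v,v-c)\,dv\Big).
\]
The solution of \eqref{pde} is $g(t,a)=G(t-a)S(t,t-a)$, where $G(c)=g_0(-c)$ for $c<0$ and
\begin{equation}\label{renewal}
G(t)=\langle g_t,b_t\rangle=\int_{-\infty}^tb(t,t-c)S(t,c)G(c)\,dc,\qquad 0\le t\le T .
\end{equation}
Gr\"onwall's lemma gives $G\le Le^{LT}$ on $[0,T]$. Births have intensity $N\langle Z^N_{t-},b_t\rangle$, so their mean flow divided by $N$ solves \eqref{renewal}. Hence
\[
\E\Big[N^{-1}\sum_i\delta_{c_i}\Big]=G,\qquad \E[Z^N_t]=g_t .
\]

\subsection{Stability of the model}
Let $w:\R\to\R$ be bounded and measurable, and let $\varpi$ be a signed measure on $[0,T]$ with total variation $|\varpi|$. Let $\mathcal F$ be a countable class of measurable functions from $\mathcal D$ to $[-1,1]$, with covering numbers $\mathcal N(\cdot)$ for $|\cdot|_\infty$. Set $\mathrm e(\mathcal F)=\int_0^1\log(1+\mathcal N(u))\,du$ and
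\[
\mathcal W^N=\sup_{f\in\mathcal F}\Big|\int_0^T\big\langle Z^N_t-g_t,\,w(t-\cdot)f_t\big\rangle\,\varpi(dt)\Big| .
\]
The two distances of \cite{BHJ} correspond to $w=w_2$, with $\varpi=\delta_T$ or $\varpi=w_1(t)dt$. For a finite measure $\xi$ on $\R_+$, put
\[
\|w\|_\xi^2=\int w(-a)^2\xi(da)+\xi(\R_+)\int_0^Tw(c)^2dc .
\]

\begin{thm}\label{thm conc}
Work under Assumption \ref{basic}, with $\mathrm e(\mathcal F)<\infty$. There is $C=C(T,L)$ with the following properties, for all $N\ge1$ and $x\ge0$.
\begin{enumerate}
\item[(i)] With probability at least $1-2e^{-x}$,
\[
\mathcal W^N\le C|\varpi|\Big(\|w\|_{g_0}\sqrt{\frac{\mathrm e(\mathcal F)+x}N}+|w|_\infty\frac{\mathrm e(\mathcal F)+x}N\Big).
\]
\item[(ii)] For an arbitrary finite initial configuration, the same holds conditionally on $Z_0^N$, if $\|w\|_{g_0}$ is replaced by $\|w\|_{Z^N_0}$ and the following term is added inside the parentheses:
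\begin{align*}
\mathsf I^N={}&\sup_{t,f}\big|\langle Z^N_0-g_0,\,w(-\cdot)f(t,t+\cdot)S(t,-\cdot)\rangle\big|\\
&+|w|_{L^1[0,T]}\sup_t\big|\langle Z^N_0-g_0,\,b(t,t+\cdot)S(t,-\cdot)\rangle\big| .
\end{align*}
\end{enumerate}
\end{thm}

Comments. {\bf 1)} We have $\|w\|_{g_0}^2\le(1+|g_0|_\infty)|w|_2^2$. The scale $\prod_{i=1,2}(|w_i|_1|w_i|_\infty)^{1/2}$ of \cite[Theorem 6]{BHJ} is thus replaced by $|w_1|_1|w_2|_2$, and moderate deviations are Gaussian. {\bf 2)} No algebraic structure is asked of $\mathcal F$, and no condition on the support or size of $w$. {\bf 3)} If $\mathcal F$ has the stability properties of \cite[Assumption 2]{BHJ}, expanding the exponential in $S$ bounds $\mathsf I^N$ by the initial distances used there.

\section{Nonparametric estimation of $g$ and $\mu$}\label{sec est}

From now on the initial ages are independent. We fix $0<t_0\le T$ and $a_0>0$, and suppose that the cohort $\tau=t_0-a_0$ satisfies $\tau\neq0$ and $\tau>-A$. We also fix an arbitrary integer $\ell\ge1$ and a number $0<\epsilon<\min(a_0,|\tau|)$.

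\begin{defi}\label{def class}
For $\rr=(\alpha,\beta,\gamma,\delta,\nu)\in(0,\ell)^5$, let $\Theta(\rr)$ be the set of $p=(b,\mu,g_0)$ that satisfy Assumption \ref{basic} and the following conditions.
\begin{enumerate}
\item[(i)] For all $(t,a)\in\mathcal D$, the norms $|b(\cdot,a)|_{\mathcal H^\alpha}$, $|b(t,\cdot)|_{\mathcal H^\beta}$, $|\mu(\cdot,a)|_{\mathcal H^\gamma}$, $|\mu(t,\cdot)|_{\mathcal H^\delta}$ and $|g_0|_{\mathcal H^\nu}$ are at most $L$.
\item[(ii)] $g_0=0$ on $(A,\infty)$.
\item[(iii)] $G\ge\epsilon$ on $J=[\tau-\epsilon,\tau+\epsilon]$.
\end{enumerate}
\end{defi}

The H\"older bounds are imposed on all of $\mathcal D$ because $g(t_0,a_0)$ depends nonlocally on $p$. Condition (iii) plays the role of \cite[Assumption 12]{BHJ}. Below, $N$ is large. Constants, including those implicit in $\lesssim$, depend neither on $N$, nor on the bandwidths, nor on $p\in\Theta(\rr)$.

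\subsection{Kernel approximation}
Let $K$ be bounded and supported in $[0,1]$, with $\int x^jK(x)dx=\one_{\{j=0\}}$ for $0\le j\le2\ell+1$. Put $K_h=h^{-1}K(\cdot/h)$. Let $\iota(t)=1$ for $t\le T/2$ and $\iota(t)=-1$ otherwise. For $h\le T/2$, the operators
\[
P_hf(t,a)=\int K(x)f(t+\iota(t)hx,a)\,dx,\qquad Q_hf(t,a)=\int K(x)f(t,a+hx)\,dx
\]
act on bounded functions on $\mathcal D$, and they commute. By Taylor's formula, $|\mu-P_h\mu|_\infty\lesssim h^\gamma$ and $|\mu-Q_h\mu|_\infty\lesssim h^\delta$. Their Boolean sum $B_h=P_h+Q_h-P_hQ_h$ satisfies $I-B_h=(I-P_h)(I-Q_h)$. It therefore enjoys the better of the two bounds:
\begin{equation}\label{boolean}
|\mu-B_h\mu|_\infty\lesssim h^m .
\end{equation}

\subsection{Construction of the estimators}
We have $g(t_0,a_0)=G(\tau)e^{-\Lambda}$, where $\Lambda=\int_{\tau_+}^{t_0}\mu(t,t-\tau)dt$. We estimate the three numbers $G(\tau)$, $\Lambda$ and $\mu(t_0,a_0)$ separately.

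\subsubsection*{The weighted process of deaths}
Divide $J$ into intervals $I_j$ of equal length $\lambda\asymp(\log N)^2/N$. Put $t_j=(\sup I_j)_+$ and $y_N=\frac12N\lambda\epsilon e^{-LT}$. Among the individuals with $c_i\in I_j$, let $Y_j(t)$ be the number alive just before $t$, and $\Gamma_j(t)$ the number dead by time $t$. For a bounded function $\phi$ on $\mathcal D$ supported in $\{t-a\in J\}$, set
\[
\widehat\Gamma(\phi)=\sum_j\int_{t_j}^T\Big(\int_{I_j}\phi(t,t-c)\,dc\Big)\frac{\one_{\{Y_j(t)\ge y_N\}}}{Y_j(t)}\,d\Gamma_j(t).
\]
This estimates $\int_{\mathcal D}\phi\mu$. We divide by the exposure before smoothing, so the regularity of $g$ plays no role.

\subsubsection*{The three families}
Define functions $\phi^\Lambda_h$ and $\phi^\mu_{h_1,h_2}$ by requiring that, for all bounded $f$,
\begin{equation}\label{phis}
\int_{\mathcal D}\phi^\Lambda_hf=\int_{\tau_+}^{t_0}B_hf(t,t-\tau)\,dt,\qquad\int_{\mathcal D}\phi^\mu_{h_1,h_2}f=P_{h_1}Q_{h_2}f(t_0,a_0).
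\end{equation}
The first function exists because the maps $(t,x)\mapsto(t\pm hx,t-\tau)$ and $(t,x)\mapsto(t,t-\tau+hx)$ have Jacobian of modulus $h$. For the term $P_hQ_h$, fix the shift in age and then average over it. This shows that $|\phi^\Lambda_h|_\infty\lesssim h^{-1}$, and that $\phi_h^\Lambda$ is supported in $\{|t-a-\tau|\le2h\}$. Our estimators are
\[
\widehat G_h=N^{-1}\sum_iK_h(\tau-c_i),\qquad\widehat\Lambda_h=\widehat\Gamma(\phi_h^\Lambda),\qquad\widehat\mu_{h_1,h_2}=\widehat\Gamma(\phi^\mu_{h_1,h_2}).
\]

We write $\vartheta$ for any of the three targets and $\widehat\vartheta_h$ for its estimator. In the first two cases $|h|=h$; in the third, $h=(h_1,h_2)$ and $|h|=h_1h_2$. The deterministic counterpart $\vartheta_h$ is respectively $\int K_h(\tau-c)G(c)dc$, $\int\phi^\Lambda_h\mu$ and $\int\phi^\mu_h\mu$. The discretisation error $\mathsf R_N$ is respectively $0$, $\lambda^{m\wedge1}$ and $\lambda^{\delta\wedge1}$. Finally, $[\,\cdot\,]$ denotes the projection onto $[0,Le^{LT}+LT]$, an interval that contains all three targets.

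\subsection{Oracle inequalities}
All bandwidths are powers of $2$. For $G(\tau)$ and $\Lambda$, the grid $\mathcal G$ is defined by $\log N/N\le h\le N^{-1/(2\ell+1)}$. For $\mu$, it is defined by $h_1,h_2\le1/\log N$ and $|h|\ge\log N/N$. Both grids are stable under the coordinatewise maximum $\vee$. Following \cite{KLP,GL}, set
\begin{equation}\label{rule}
\begin{gathered}
\mathsf V_h=C^\star\Big(\frac{\log N}{N|h|}\Big)^{1/2},\qquad
\mathsf A_h=\max_{h'\in\mathcal G}\big(|\widehat\vartheta_{h\vee h'}-\widehat\vartheta_{h'}|-2\mathsf V_{h'}\big)_+,\\
\widehat h\in\operatorname*{argmin}_{h\in\mathcal G}\,(\mathsf A_h+2\mathsf V_h).
\end{gathered}
\end{equation}
Here $C^\star$ is a large constant that depends only on $T,L,\epsilon,K$. The bias at scale $h$ is
\[
\mathcal B_h=|\vartheta_h-\vartheta|+\max_{h'\in\mathcal G}|\vartheta_{h\vee h'}-\vartheta_{h'}|.
\]

\begin{thm}\label{thm oracle}
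For each of the three targets, uniformly over $\Theta(\rr)$,
\begin{align*}
\big(\E\,([\widehat\vartheta_h]-\vartheta)^2\big)^{1/2}&\lesssim\mathcal B_h+(N|h|)^{-1/2}+\mathsf R_N\qquad(h\in\mathcal G),\\
\big(\E\,([\widehat\vartheta_{\widehat h}]-\vartheta)^2\big)^{1/2}&\lesssim\min_{h\in\mathcal G}(\mathcal B_h+\mathsf V_h)+\mathsf R_N .
\end{align*}
\end{thm}

\subsubsection*{A data-driven largest bandwidth}
When $A<\infty$ and $\tau>0$, we modify the rule for $G(\tau)$. Put
\[
\mathcal L_h(f)=\int K_h(\tau-t)\langle g_t,f_t\rangle\,dt-\langle g_\tau,f_\tau\rangle,
\]
and define $\widehat{\mathcal L}_h(f)$ in the same way with $Z^N$ in place of $g$. By \eqref{renewal}, the bias of $\widehat G_h$ is $\mathcal L_h(b)$. Let $\varkappa=\exp\sqrt{\log N}$, and let $\mathcal T_N$ be the set of smooth $f$ on $\R^2$ with $|\partial_t^jf|,|\partial_a^jf|\le\varkappa^j$ for $0\le j\le\ell$. Define
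\begin{equation}\label{cap}
\bar h=\max\Big\{h\in\mathcal G:\ \sup_{f\in\mathcal T_N}|\widehat{\mathcal L}_{h'}(f)|\le(Nh')^{-1/2}\text{ for all }h'\in\mathcal G,\ h'\le h\Big\},
\end{equation}
with $\bar h=\min\mathcal G$ if this set is empty. We then apply \eqref{rule} with $\mathcal G\cap(0,\bar h]$ in place of $\mathcal G$.

In all cases, each family has its own selected bandwidth, and the final estimators are
\[
\widehat g_\star=[\widehat G_{\widehat h}]\exp\big(-[\widehat\Lambda_{\widehat h}]\big),\qquad\widehat\mu_\star=[\widehat\mu_{\widehat h}].
\]
They do not depend on $\rr$.

\section{Adaptive estimation under anisotropic H\"older smoothness}\label{sec minimax}

\subsection{The smoothness of the flow of births}

\begin{prop}\label{prop smooth}
Uniformly over $\Theta(\rr)$, the restriction of $G$ to $[0,T]$ has an extension with bounded norm in $\mathcal C^{s_L}$. If moreover $s_L>1$ and $\tau>0$, then for every bounded continuous $f$ on $\R^2$ and every $h\le\tau\wedge1$,
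\begin{equation}\label{tame}
|\mathcal L_h(f)|\lesssim h^{s_L}|f|_\infty+\ot_\ell(f,h)+h^\theta\oa_\ell(f,h).
\end{equation}
\end{prop}

The proof is in Appendix \ref{app smooth}. Up to the ceiling $m$, the death rate acts on $G$ like a factor of the birth rate with smoothness $(\gamma+1,\delta+1)$. Integration against the cohorts then adds $\theta$ to the smoothness in age.

\subsection{Minimax lower bounds}
Let the target $\Psi(p)$ be $g(t_0,a_0)$ or $\mu(t_0,a_0)$, and let $s=s(\rr)$ be its exponent in \eqref{exponents}. The risk of an estimator $F$ is
\[
\mathcal R_N(F,\rr)=\sup_{p\in\Theta(\rr)}\big(\E_p(F-\Psi(p))^2\big)^{1/2}.
\]

\begin{thm}\label{thm lower}
Let $L$ be large enough and $\epsilon$ small enough, in terms of $T,t_0,a_0,A,\ell$. Let $\rr\in(0,\ell)^5$.
\begin{enumerate}
\item[(i)] We have $\inf_F\mathcal R_N(F,\rr)\gtrsim N^{-s/(2s+1)}$.
\item[(ii)] Suppose that we are not in the exceptional regime. Let $\rr'\in(0,\ell)^5$; if the target is $g$ on $\mathcal D_L$, suppose that $\rr'$ and $\rr$ give the same $\theta$. If estimators $F_N$ satisfy $\mathcal R_N(F_N,\rr')\lesssim N^{-s/(2s+1)-\kappa}$ for some $\kappa>0$, then
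\[
\mathcal R_N(F_N,\rr)\gtrsim(\log N/N)^{s/(2s+1)} .
\]
\end{enumerate}
\end{thm}

Part (ii) applies in particular to every estimator that is minimax up to logarithms on such a class $\Theta(\rr')$ with $s(\rr')>s(\rr)$.

\subsection{Minimax and adaptive upper bounds}

\begin{thm}\label{thm upper}
Let $\rr\in(0,\ell)^5$.
\begin{enumerate}
\item[(i)] We have $\inf_F\mathcal R_N(F,\rr)\lesssim N^{-s/(2s+1)}$.
\item[(ii)] The estimator $F=\widehat g_\star$ or $F=\widehat\mu_\star$ satisfies $\mathcal R_N(F,\rr)\lesssim\varphi_N$, where
\[
\varphi_N=\begin{cases}N^{-s/(2s+1)}&\text{in the exceptional regime \eqref{exceptional}},\\(\log N/N)^{s/(2s+1)}&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{thm}

Comments. {\bf 1)} Since $\ell$ is arbitrary, the two theorems give the minimax and adaptive rates for all positive exponents.

{\bf 2)} Take $A=\infty$ and $\nu\ge m+1$, as in \cite{BHJ}. Their lower bounds for $\mu$, and for $g$ on $\mathcal D_U$, turn out to be sharp. For $g$ on $\mathcal D_L$, the exponent of their upper bound is the right one if $\gamma\le\delta$. If $\gamma>\delta$, the right one is $\min(\alpha,\beta,\gamma,\delta+1)$, which can differ from both of theirs.

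{\bf 3)} A census at time $t_0$ does not suffice in general. On $\mathcal D_U$, take $b=0$ and a smooth $g_0$, and compare $\mu=1$ with
\[
\mu=1-(\partial_t+\partial_a)\log\big(1+\eta h^{\delta+1}t\,\psi((a-a_0)/h)\big),
\]
where $\psi$ is a smooth bump and $\eta$ is small. Then $Z_{t_0}^N$ is a function of $N$ independent variables, each an age or a cemetery point. Their two laws are at $\chi^2$ distance $O(\eta^2h^{2\delta+3})$, while the targets differ by order $\eta h^{\delta+1}$. So no estimator based on $Z^N_{t_0}$ alone has an exponent above $\delta+1$. This is less than $s_U$ when $\min(\gamma,\nu)>\delta+1$.

{\bf 4)} In the exceptional regime, the roughness of $G$ that limits the rate is caused by deaths. It is visible in the data, and \eqref{cap} detects it. When $A=\infty$, it can be hidden in a thinly spread initial population, and the logarithm returns.

\section{Proof of Theorem \ref{thm conc}}\label{sec proof conc}

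\subsection{A Bernstein inequality for sums over individuals}

\begin{prop}\label{prop bern}
Suppose that there is a fixed number of founders, with independent ages of arbitrary laws, and put $\xi=\E Z^N_0$. Let $\Xi=N^{-1}\sum_iF_i$, where $F_i$ is a given function of the dates of birth and death of $i$, and $|F_i|\le|w(c_i)|$. Then, with $C=C(T,L)$,
\[
\PP\Big(|\Xi-\E\Xi|>C\big(\|w\|_\xi\sqrt{x/N}+|w|_\infty x/N\big)\Big)\le2e^{-x},\qquad x\ge0 .
\]
\end{prop}

\begin{proof}
Write $N\Xi=\sum_nX_n$, where $X_n$ is the contribution of the $n$th founder and its descendants. The $X_n$ are independent. Each family can be obtained by thinning a Yule process $Y$ of rate $L$, independent of the age $A_n$ of the founder. The dates of birth of the descendants are then among the jump times $v_j$ of $Y$.

The variable $Y_T$ is geometric with parameter $e^{-LT}$, so $\E Y_T^k\le k!\,e^{kLT}$. On $\{Y_T=r+1\}$, the ordered jump times have density $r!\,L^re^{-(r+1)LT}\prod_je^{Lv_j}$. Given $Y_T$, they are therefore the order statistics of independent variables whose density is at most $C_0=L/(1-e^{-LT})$. By H\"older's inequality, for $k\ge2$,
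\begin{align*}
\E|X_n|^k&\le\E\Big[Y_T^{k-1}\Big(|w(-A_n)|^k+\sum_j|w(v_j)|^k\Big)\Big]\\
&\le k!\,e^{kLT}|w|_\infty^{k-2}\Big(\E\,w(-A_n)^2+C_0\int_0^Tw^2\Big).
\end{align*}
Thus $\sum_n\E|X_n|^k\le\frac12k!\,VM^{k-2}$, with $V=CN\|w\|^2_\xi$ and $M=e^{LT}|w|_\infty$. Under this condition, Bernstein's inequality \cite[Theorem 2.10]{BLM} states that $|\sum_n(X_n-\E X_n)|\le\sqrt{2Vx}+Mx$ with probability at least $1-2e^{-x}$.
\end{proof}

\subsection{Completion of the proof}
For (ii), condition on $Z_0^N$. Proposition \ref{prop bern} then applies in both parts, with $\xi=g_0$ and $\xi=Z^N_0$ respectively. Let
\[
X(f)=\int\langle Z_t^N-\E Z^N_t,w(t-\cdot)f_t\rangle\,\varpi(dt).
\]
Individual $i$ contributes at most $|\varpi||f|_\infty|w(c_i)|$ to the corresponding sum.

We use the usual chaining argument. For $f\in\mathcal F$, let $f^{(0)}=0$, and for $k\ge1$ let $f^{(k)}$ be a point within $2^{-k}$ of $f$ in a minimal $2^{-k}$-net. There are at most $\mathcal N(2^{-k})^2$ increments $f^{(k)}-f^{(k-1)}$, each of norm at most $3\cdot2^{-k}$. Apply Proposition \ref{prop bern} to each of them, with $x_k=x+k+2\log\mathcal N(2^{-k})$. With probability at least $1-2e^{-x}$, we get
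\[
\sup_{f\in\mathcal F}|X(f)|\le3C|\varpi|\sum_{k\ge1}2^{-k}\big(\|w\|_\xi\sqrt{x_k/N}+|w|_\infty x_k/N\big).
\]
We have $\sum_k2^{-k}x_k\le x+2+4\mathrm e(\mathcal F)$ and $\mathrm e(\mathcal F)\ge\log2$. Jensen's inequality gives (i).

For (ii), it remains to bound the contribution of $\E Z_t^N-g_t$. That of the founders is bounded by the first term of $\mathsf I^N$. The difference $\widetilde D$ of the two mean flows of births solves
\[
\widetilde D(t)=\langle Z^N_0-g_0,b(t,t+\cdot)S(t,-\cdot)\rangle+\int_0^tb(t,t-c)S(t,c)\widetilde D(c)\,dc .
\]
By Gr\"onwall's lemma, its contribution is at most $e^{LT}$ times the second term. \qed

\section{Proofs of Sections \ref{sec est} and \ref{sec minimax}}\label{sec proof stat}

\subsection{Proof of Theorem \ref{thm oracle}}

\begin{lem}\label{lem dec}
There is an event $\Omega_N$ with $\PP(\Omega_N^c)\lesssim N^{-1}$, and there are random variables $M_h$, such that for all $h\in\mathcal G$ and $x\ge0$,
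\begin{gather}
|\widehat\vartheta_h-\vartheta_h-M_h|\lesssim\mathsf R_N\quad\text{on }\Omega_N,\label{dec1}\\
\PP\Big(|M_h|>C\Big(\sqrt{\frac x{N|h|}}+\frac x{N|h|}\Big)\Big)\le2e^{-x},\qquad C=C(T,L,\epsilon,K).\label{dec2}
\end{gather}
\end{lem}

\begin{proof}
For $\widehat G_h$, take $M_h=\widehat G_h-\E\widehat G_h$ and use Proposition \ref{prop bern}. We turn to the other two families.

\smallskip\noindent{\bf Step 1)} For $c\in I_j$ and $t\ge c_+$, put
\[
\bar\mu(t,t-c)=\sum_{i:\,c_i\in I_j}u_i(t)\mu(t,t-c_i),\qquad u_i(t)=\frac{\one_{\{t>t_j,\ Y_j(t)\ge y_N,\ i\text{ alive just before }t\}}}{Y_j(t)} .
\]
Then $\widehat\Gamma(\phi)-\int\phi\bar\mu$ is the terminal value of a martingale. Its jumps are at most $M=\lambda|\phi|_\infty/y_N$. By the Cauchy--Schwarz inequality, its predictable variation is at most $V=L\lambda|\phi|_2^2/y_N$. Such a martingale exceeds $z$ with probability at most $\exp(-z^2/(2V+2Mz))$ \cite[Lemma 2.1]{vdG}.

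We have $\lambda/y_N\lesssim N^{-1}$. Both functions in \eqref{phis} satisfy $|\phi|_1\lesssim1$ and $|\phi|_\infty\lesssim|h|^{-1}$, hence $|\phi|_2^2\lesssim|h|^{-1}$. Taking for $M_h$ this terminal value, we obtain \eqref{dec2}. It remains to bound $\int\phi(\bar\mu-\mu)$.

\smallskip\noindent{\bf Step 2)} The mean number of individuals with $c_i\in I_j$ is at most $Le^{LT}N\lambda$. The mean number of those alive at $T$ is at least $2y_N$. Let $\Omega_N$ be the event that, for every $j$, the first number is at most $2Le^{LT}N\lambda$ and the second is at least $y_N$. Proposition \ref{prop bern}, with $w=\one_{I_j}$ and $x=3\log N$, gives $\PP(\Omega_N^c)\lesssim N^{-1}$.

On $\Omega_N$, the weights $u_i(t)$ of stratum $j$ add up to $1$ for all $t>t_j$. Hence $|\bar\mu-\mu|(t,a)\lesssim\lambda^{\delta\wedge1}$ whenever $t-a\in J$, $t>0$ and $a>\lambda$. This proves \eqref{dec1} for $\widehat\mu_h$.

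\smallskip\noindent{\bf Step 3)} That bound is too weak for $\widehat\Lambda_h$ when $\delta$ is small. We show that on $\Omega_N$,
\begin{equation}\label{segment}
\Big|\int_{t'}^{t''}(\bar\mu-\mu)(t,t-c)\,dt\Big|\lesssim\lambda^{m\wedge1}\qquad(c\in J,\ c_+\le t'\le t''\le T).
\end{equation}
Let $c\in I_j$. At a cost of $L\lambda$, we may assume that $t'\ge t_j$. For $c'\in I_j$ and any interval $I\subset[t_j,T]$,
\begin{equation}\label{twolines}
\Big|\int_I\big(\mu(t,t-c')-\mu(t,t-c)\big)dt\Big|\lesssim\lambda^{m\wedge1}.
\end{equation}
Indeed, matching the points of the two segments at equal times gives $\lambda^{\delta\wedge1}$. Matching them at equal ages gives $\lambda^{\gamma\wedge1}$, since the unmatched ages have measure at most $2\lambda$.

On $(t_j,T]$ there are no more births in stratum $j$. So $u_i$ is nondecreasing until $i$ dies, and is zero afterwards. Its level sets are intervals, and $u_i=\int_0^{1/y_N}\one_{\{u_i>z\}}dz$. By \eqref{twolines},
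\[
\Big|\int_{t'}^{t''}u_i(t)\big(\mu(t,t-c_i)-\mu(t,t-c)\big)dt\Big|\lesssim\lambda^{m\wedge1}/y_N .
\]
Summing over the $O(y_N)$ members of the stratum proves \eqref{segment}. By \eqref{phis}, $\int\phi_h^\Lambda(\bar\mu-\mu)$ is a signed mixture of the integrals in \eqref{segment}, with bounded total variation. This proves \eqref{dec1} for $\widehat\Lambda_h$.
\end{proof}

\subsubsection*{Completion of the proof}
By \eqref{dec2}, $\E M_h^2\lesssim(N|h|)^{-1}$ on the grid. The projected estimators are bounded, so the first inequality follows.

For the second, take $x=2\log N$ in \eqref{dec2}, and recall that $N|h|\ge\log N$. If $C^\star$ is large, the event
\[
\Omega_N'=\Omega_N\cap\{|M_h|\le\mathsf V_h/2\text{ for all }h\in\mathcal G\}
\]
has probability $1-O(N^{-1})$. On it, $\mathsf A_h\le\mathcal B_h+C\mathsf R_N$. Comparing with $\widehat\vartheta_{h\vee\widehat h}$, we find
\[
|\widehat\vartheta_{\widehat h}-\widehat\vartheta_h|\le\mathsf A_h+2\mathsf V_{\widehat h}+\mathsf A_{\widehat h}+2\mathsf V_h\le2(\mathsf A_h+2\mathsf V_h).
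\]
Therefore, on $\Omega_N'$ and for every $h\in\mathcal G$,
\begin{equation}\label{pathwise}
|\widehat\vartheta_{\widehat h}-\vartheta|\lesssim\mathcal B_h+\mathsf V_h+\mathsf R_N .
\end{equation}
This proves the theorem. The argument is pathwise, so \eqref{pathwise} also holds for the truncated grid, with $h\le\bar h$. \qed

\subsection{Proof of Theorem \ref{thm upper}}

\noindent{\bf Step 1)} \emph{The death rate.} The operator $P_{h_1\vee h_1'}-P_{h_1'}$ is zero unless $h_1'<h_1$. In both cases it maps $\mu$ to a function of size $O(h_1^\gamma)$. The same argument applies to $Q$, so $\mathcal B_h\lesssim h_1^\gamma+h_2^\delta$.

Apply Theorem \ref{thm oracle} with $h_1^\gamma\asymp h_2^\delta\asymp N^{-s/(2s+1)}$ for (i), and with $h_1^\gamma\asymp h_2^\delta\asymp\varphi_N$ for (ii). The term $\mathsf R_N$ is negligible because $s/(2s+1)<\delta\wedge1$.

\smallskip\noindent{\bf Step 2)} \emph{The density.} For $\Lambda$, \eqref{boolean} gives $\mathcal B_h\lesssim h^m$. The term $\mathsf R_N$ is negligible because $m/(2m+1)<m\wedge1$. So $\Lambda$ is estimated at rate $N^{-m/(2m+1)}$, and adaptively at rate $(\log N/N)^{m/(2m+1)}$. The latter is $O(\varphi_N)$, since $m\ge s$, with strict inequality in the exceptional regime.

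For $G(\tau)$, we have $\mathcal B_h\lesssim h^s$. If $\tau<0$, this is Taylor's formula. If $\tau>0$, it follows from Proposition \ref{prop smooth} and fact (d) in Appendix \ref{app smooth}. The map $(x,y)\mapsto xe^{-y}$ is Lipschitz on bounded sets. Theorem \ref{thm oracle} now gives (i). It also gives (ii), unless $A<\infty$ and $\tau>0$. We assume the latter from now on.

\smallskip\noindent{\bf Step 3)} \emph{The truncation.} The measure $\xi_t=Z^N_t-g_t$ is carried by $[0,A+T]$. For $f\in\mathcal T_N$, integration by parts gives
\[
|\langle\xi_t,f_t\rangle|\le\varkappa W_t,\qquad W_t=|\xi_t(\R_+)|+\int_0^{A+T}|\xi_t((a,\infty))|\,da .
\]
Proposition \ref{prop bern} with $w=1$ and Minkowski's inequality give $\E W_t^k\le C_kN^{-k/2}$ for every $k\ge1$. By the inequalities of Minkowski and Markov,
\[
\PP\Big(\sup_{f\in\mathcal T_N}|\widehat{\mathcal L}_h(f)-\mathcal L_h(f)|>\tfrac12(Nh)^{-1/2}\Big)\le C_k'(\varkappa h^{1/2})^k .
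\]
Since $h\le N^{-1/(2\ell+1)}$, this is at most $N^{-2}$ for a large fixed $k$. We may therefore work on the part of $\Omega_N'$ where none of these deviations occurs.

Put $h_s=N^{-1/(2s+1)}$. For $f\in\mathcal T_N$ and $h\in\mathcal G$, we have
\[
|\mathcal L_h(f)|\lesssim h^s+(\varkappa h)^\ell\lesssim h^s .
\]
This follows from \eqref{tame0} in the Appendix, which is the form of \eqref{tame} valid for all $s$. Hence, for some constant $c_1>0$,
\begin{equation}\label{capfacts}
\bar h\ge c_1h_s,\qquad\sup_{f\in\mathcal T_N}|\mathcal L_h(f)|\le2(Nh)^{-1/2}\quad\text{for }h\in\mathcal G,\ h\le\bar h .
\end{equation}

\smallskip\noindent{\bf Step 4)} \emph{The bias below the truncation.} In the exceptional regime, let $h^\circ$ be the largest grid point below $h_s\log N$. Otherwise, let it be the largest grid point below $c_2(\log N/N)^{1/(2s+1)}$, with $c_2$ small. In both cases $\mathsf V_{h^\circ}\lesssim\varphi_N$. We claim that
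\begin{equation}\label{claim}
|\mathcal L_h(b)|\le\mathsf V_h/2\quad\text{and}\quad|\mathcal L_h(b)|\lesssim\varphi_N\qquad\text{for }h\in\mathcal G,\ h\le\bar h\wedge h^\circ .
\end{equation}
Outside the exceptional regime, this follows from $|\mathcal L_h(b)|\lesssim h^s$.

In the exceptional regime, $s>1$. Extend $b$ to $\R^2$ as in Appendix \ref{app smooth}, and let $b_1$ be its mollification at scale $1/\varkappa$. Then $b_1\in C\mathcal T_N$, so $|\mathcal L_h(b_1)|\lesssim(Nh)^{-1/2}$ by \eqref{capfacts}. By \eqref{tame},
\[
|\mathcal L_h(b-b_1)|\lesssim h^s\big(\varkappa^{-\min(\alpha,\beta,1)}+h^{\alpha-s}+h^{\beta+\theta-s}\big).
\]
By \eqref{exceptional}, the factor in parentheses is smaller than any power of $1/\log N$. Moreover $h^s\le(\log N)^{s+1/2}(Nh)^{-1/2}$ for $h\le h^\circ$. Consequently
\[
|\mathcal L_h(b)|\lesssim\min\big(h^s,(Nh)^{-1/2}\big)\le N^{-s/(2s+1)},
\]
and \eqref{claim} follows.

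\smallskip\noindent{\bf Step 5)} If $\bar h\ge h^\circ$, then \eqref{pathwise} at $h^\circ$ and \eqref{claim} bound the error by $C\varphi_N$. If $\bar h<h^\circ$, then $|\widehat G_h-G(\tau)|\le\mathsf V_h$ for all grid points $h\le\bar h$. Thus $\mathsf A_{\bar h}=0$, and $\widehat h=\bar h$ because $\mathsf V_h$ is strictly decreasing. By \eqref{capfacts} and \eqref{claim}, the error is then at most $C\varphi_N+\max_{h\ge c_1h_s}|M_h|$. The grid is dyadic, so
\[
\E\max_{h\ge c_1h_s}M_h^2\lesssim\sum_{h\in\mathcal G,\ h\ge c_1h_s}(Nh)^{-1}\lesssim(Nh_s)^{-1}\le\varphi_N^2 .
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{thm lower}}

\subsubsection*{Preliminaries}
All the rates in this proof take values in $[1/2,2]$. Then $G\ge\frac12e^{-2T}$ on $[0,T]$, so condition (iii) of Definition \ref{def class} holds if $\tau>0$. Let $\PP_p$ be the law of the observation, and $\KL$ the Kullback--Leibler divergence. Primes mark the objects attached to a second parameter $p'$.

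\begin{lem}\label{lem KL}
Suppose that $p$ and $p'$ differ in one component only. Up to a constant factor, $\KL(\PP_{p'},\PP_p)$ is at most
\[
N\int\frac{(g_0'-g_0)^2}{g_0},\qquad N|\mu'-\mu|_2^2,\qquad\text{or}\qquad N|D|_2^2+|d|_\infty^2,
\]
respectively. In the last case, $d=b'-b$ and $D(t)=\langle g_t,d_t\rangle$ for $t\in[0,T]$.
\end{lem}

\begin{proof}
The first bound is the $\chi^2$ bound for the initial sample. Given that sample, the observation is a marked point process. In its own filtration, births have intensity $N\langle Z^N_{t-},b_t\rangle$, and each living individual dies with intensity $\mu(t,t-c_i)$. By Jacod's likelihood formula \cite[Section II.7]{ABGK}, the divergence is the $\PP_{p'}$-expectation of the sum, over these types of events, of
\[
\int_0^T\Big(z'\log\frac{z'}z-z'+z\Big)dt\le\int_0^T\frac{(z'-z)^2}z\,dt,
\]
where $z$ and $z'$ are the two intensities. For deaths this gives at most $2N\int(\mu'-\mu)^2g'$, and $g'$ is bounded.

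For births it gives at most $2N\int_0^T\E_{p'}[\langle Z^N_t,d_t\rangle^2/\langle Z_t^N,1\rangle]dt$, with $0/0=0$. By Proposition \ref{prop bern}, the event $\{\langle Z^N_t,1\rangle<\frac12e^{-2T}\}$ has probability $O(N^{-1})$. On it, the ratio is at most $|d|_\infty^2$. Off it, we use the same proposition in the form
\[
\E_{p'}\langle Z_t^N,d_t\rangle^2\le\langle g'_t,d_t\rangle^2+C|d|^2_\infty/N .
\]
Finally, $|\langle g_t',d_t\rangle-D(t)|\lesssim|D|_1\lesssim|D|_2$ by Lemma \ref{lem stab} in the Appendix.
\end{proof}

Let $\psi$ be smooth and supported in $[-1,1]$, with $0\le\psi\le1=\psi(0)$. We use without mention that the bounds $|f^{(k)}|_\infty\lesssim h^{\sigma-k}$, $0\le k\le\ell$, imply $|f|_{\mathcal H^\sigma}\lesssim1$ when $\sigma<\ell$ and $h\le1$.

\subsubsection*{Completion of the proof}
\noindent{\bf Step 1)} \emph{Reduction.} Take $h=N^{-1/(2s+1)}$ for (i), and $h=(\log N/N)^{1/(2s+1)}$ for (ii). For each small $\eta>0$ and all large $N$, we construct $p_0\in\Theta(\rr)$ and a finite mixture $\Q$ of laws $\PP_p$, $p\in\Theta(\rr)$, such that for each of these $p$,
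\begin{equation}\label{goal}
|\Psi(p)-\Psi(p_0)|\ge c\eta^2h^s,\qquad\KL(\Q,\PP_{p_0})\le C\eta^2Nh^{2s+1}.
\end{equation}
The constants $c,C>0$ do not depend on $\eta$. Except in Step 5, which is only needed in the exceptional regime, we shall have $p_0=(1,1,g_0)\in\Theta(\rr')$.

This suffices. Let $E=\{|F-\Psi(p_0)|\ge c\eta^2h^s/2\}$. In case (i), Pinsker's inequality gives $\PP_{p_0}(E)+\Q(E^c)\ge1/2$ for small $\eta$. In case (ii), Markov's inequality gives $\PP_{p_0}(E)\le N^{-\kappa}$. The inequality
\[
\Q(E)\log\big(1/\PP_{p_0}(E)\big)\le\KL(\Q,\PP_{p_0})+\log2
\]
then gives $\Q(E^c)\ge1/2$ for small $\eta$. In both cases $\mathcal R_N(F,\rr)\gtrsim h^s$.

We record one way of obtaining \eqref{goal} when $\tau>0$. Suppose that $p$ differs from $p_0$ by the addition of $d$ to the birth rate. Suppose also that $D(t)=\langle g_t,d_t\rangle$, computed under $p_0$, satisfies
\begin{equation}\label{criterion}
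|d|_\infty\lesssim\eta,\qquad|D(\tau)|\gtrsim\eta^2h^s,\qquad|D|_2\lesssim\eta h^{s+1/2}.
\end{equation}
Then \eqref{goal} holds for $\Q=\PP_p$. This follows from Lemmas \ref{lem KL} and \ref{lem stab}, since $S(t_0,\tau)$ is unchanged and $Nh^{2s+1}\ge1$.

\smallskip\noindent{\bf Step 2)} \emph{The exponents $s_{\mathrm{death}}$, $m$, $\nu$ and $\alpha$.} Let $p_0=(1,1,g_0)$, with a fixed smooth density $g_0$ that has compact support in $[0,A)$ and is positive at $-\tau$ if $\tau<0$. We modify one component.

For the death rate, let $h_1=h^{s/\gamma}$ and $h_2=h^{s/\delta}$, so that $h_1h_2=h$. Take
\[
\mu'=1+\eta h^s\psi\big((t-t_0)/h_1\big)\psi\big((a-a_0)/h_2\big).
\]

For the density with $s=m$, take $\mu'=1+\eta h^m\psi((t-a-\tau)/h)$, as in \cite{BHJ}. This increases $\Lambda$ by $\eta h^m\min(t_0,a_0)$. It changes $G(\tau)$ by $O(h^{m+1})$ only, by \eqref{renewal} and Gr\"onwall's lemma.

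If $\tau<0$ and $s=\nu$, take
\[
g_0'(a)=g_0(a)+\eta h^\nu\big(\psi((a+\tau)/h)-\psi((a+\tau)/h-2)\big).
\]
In these three cases, Lemma \ref{lem KL} gives \eqref{goal}.

If $\tau>0$ and $s=\alpha$, take $d=\eta h^\alpha\psi((t-\tau)/h)$. Under $p_0$ the total mass is constantly $1$, so $D=d$ and \eqref{criterion} holds.

\smallskip\noindent{\bf Step 3)} \emph{Three profiles.} It remains to treat $\tau>0$ with $s\in\{\beta+\theta,\gamma+1,\delta+1+\theta\}$. For $(1,1,g_0)$, we have $G=1$ on $[0,T]$, and the solution is
\[
g^0(t,a)=e^{-t}H(a-t),\qquad H(x)=g_0(x)\one_{\{x>0\}}+e^{-x}\one_{\{-T\le x\le0\}}.
\]
We choose $g_0$, a smooth cutoff $\zeta$ with values in $[0,1]$, and a function $U$ oscillating at scale $h$, so that $R(t)=\int\zeta(x)U(x+t)H(x)dx$ satisfies
\begin{equation}\label{resonance}
|R(\tau)|\gtrsim h^\theta,\qquad|R|_{L^2[0,T]}\lesssim h^{\theta+1/2}.
\end{equation}
Let $A_0=\min(A,1)$. Fix smooth densities $\pi_1$ and $\pi_2$, supported in $(A_0/5,2A_0/5)$ and $(3A_0/5,4A_0/5)$ respectively.

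If $\theta=1$, we use the jump of $H$ at $0$. Take $g_0=(\pi_1+\pi_2)/2$ and $U(a)=\psi'((a-\tau)/h)$. Take $\zeta$ supported in $(-\tau/4,A_0/10)$, with $\zeta(0)=1$. Integration by parts gives $R(t)=h\psi((t-\tau)/h)+O(h^2)$, whence \eqref{resonance}.

If $\theta<1$, we use a chirp. Put $\Upsilon(x)=(x+T+1)^2$ and
\begin{gather*}
\widetilde\pi_2=z^{-1}\pi_2\big(1+\tfrac12h^\theta\cos(\Upsilon/h)\big),\qquad g_0=(\pi_1+\widetilde\pi_2)/2,\\
U(a)=\cos\big(\Upsilon(a-\tau)/h\big),
\end{gather*}
where $z=1+O(h)$ is the normalising constant. Take $\zeta$ supported in $(A_0/2,A_0)$ and equal to $1$ on the support of $\pi_2$. Let $y=t-\tau$. For $x\ge0$, the phases $\Upsilon(x+y)$ and $\Upsilon(x+y)+\Upsilon(x)$ have derivative at least $2$. Two integrations by parts show that they contribute $O(h^2)$. Thus
\[
R(t)=\frac{h^\theta}{8z}\int\pi_2(x)\cos\Big(\frac{2y(x+T+1)+y^2}h\Big)dx+O(h^2).
\]
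The integral equals $1$ at $y=0$ and is $O((1+|y|/h)^{-1})$, whence \eqref{resonance}. If $A<\infty$, then $\theta=\nu$ and $g_0$ is bounded in $\mathcal H^\nu$. If $A=\infty$, this $g_0$ is provisional and is modified in Step 4.

Let $\chi$ be smooth, with $\chi=0$ on $[0,\tau/2]$ and $\chi(\tau)=1$. Define
\[
q(t,a)=\begin{cases}
h^\beta\chi(t)\zeta(a-t)U(a)&\text{for }s=\beta+\theta,\\
h^{\delta+1}\chi(t)\zeta(a-t)U(a)&\text{for }s=\delta+1+\theta,\\
h^{\gamma+1}\psi((t-\tau)/h)\zeta(a-t)&\text{for }s=\gamma+1 .
\end{cases}
\]
In each case $q$ vanishes on $\{t=0\}$ and on $\{a=0\}$. The derivative $\partial_t^j\partial_a^kq$ is respectively $O(h^{\beta-k})$, $O(h^{\delta+1-k})$ and $O(h^{\gamma+1-j})$. By \eqref{resonance}, or by $\int\zeta H\asymp1$ in the third case, the function $D_q(t)=\langle g^0_t,q_t\rangle$ satisfies
\begin{equation}\label{Dq}
|D_q(\tau)|\gtrsim h^s,\qquad|D_q|_2\lesssim h^{s+1/2}.
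\end{equation}

\smallskip\noindent{\bf Step 4)} \emph{The exponent $\beta+\theta$.} If $A<\infty$, take $p_0=(1,1,g_0)$ and $d=\eta q$. Then \eqref{Dq} gives \eqref{criterion}.

If $A=\infty$, let $n=2^N$ and replace $g_0$ by
\begin{equation}\label{spread}
g_0=\frac12\pi_1+\frac1{2n}\sum_{j=0}^{n-1}\widetilde\pi_2(\cdot-j).
\end{equation}
Its first $\ell$ derivatives are bounded, because $h^{-\ell}/n\to0$. The translates $q(t,a-j)$ have disjoint supports. Each has integral $D_q(t)/n$ against the new $g_t^0$, where $D_q$ keeps its meaning from Step 3. So $d=\eta\sum_jq(t,a-j)$ satisfies \eqref{criterion}.

\smallskip\noindent{\bf Step 5)} \emph{The exponents $\gamma+1$ and $\delta+1+\theta$, for $A<\infty$.} Put
\[
\mu_q=1-(\partial_t+\partial_a)\log(1+\eta q).
\]
The derivative $\partial_t^j\partial_a^k(\mu_q-1)$ is $O(\eta h^{\gamma-j})$ in the first case and $O(\eta h^{\delta-k})$ in the second. So $\mu_q$ is an admissible death rate. Its survival function is
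\begin{equation}\label{gauge}
S(t,c)=e^{-(t-c_+)}\big(1+\eta q(t,t-c)\big).
\end{equation}
Take $p_0=(1,\mu_q,g_0)$. By \eqref{gauge}, it has the same renewal equation as $(1+\eta q,1,g_0)$. Its solution is therefore $g=(1+\eta q)\widetilde g$, where $\widetilde g$ is the solution for the latter parameter. By Lemma \ref{lem stab} and \eqref{Dq}, $\sup_t|\widetilde g_t-g^0_t|_1\lesssim\eta h^{s+1/2}$.

We now change the birth rate by a smooth function of fixed size, chosen so that it would have no effect on $g^0$. Let $\zeta_1$ be smooth, supported in $(A_0/10,A_0/2)$, and equal to $1$ on the support of $\pi_1$. Put
\[
d(t,a)=\eta\big(\tfrac12e^{-t}-\zeta_1(a-t)\big).
\]
Then $\langle g^0_t,d_t\rangle=0$ for all $t$, and $d=\frac12\eta e^{-t}$ on the support of $q$. Hence
\[
D(t)=\langle g_t,d_t\rangle=\tfrac12\eta^2e^{-t}D_q(t)+O(\eta^2h^{s+1/2}),
\]
and \eqref{criterion} holds.

\smallskip\noindent{\bf Step 6)} \emph{The exponents $\gamma+1$ and $\delta+1$, for $A=\infty$.} Let $p_0=(1,1,g_0)$, with $g_0$ given by \eqref{spread}. Let $\varsigma_0,\varsigma_2,\dots,\varsigma_{n-2}$ be independent uniform signs, and let $\varsigma_{2k+1}=-\varsigma_{2k}$. Put
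\begin{gather*}
q^\varsigma(t,a)=\sum_j\varsigma_jq(t,a-j),\qquad d^\varsigma(t,a)=\eta\sum_j\varsigma_j\zeta(a-t-j),\\
p^\circ_\varsigma=(1,\mu_{q^\varsigma},g_0),\qquad p_\varsigma=(1+d^\varsigma,\mu_{q^\varsigma},g_0).
\end{gather*}
Let $\Q$ be the average of the laws $\PP_{p_\varsigma}$.

The signs are balanced, so $\langle g^0_t,q_t^\varsigma\rangle=\langle g_t^0,d_t^\varsigma\rangle=0$. As in Step 5, the solution for $p_\varsigma^\circ$ is then exactly $g=(1+\eta q^\varsigma)g^0$. Since $q^\varsigma$ vanishes on $\mathcal D_L$, we have $\Psi(p^\circ_\varsigma)=\Psi(p_0)$. Moreover $\langle g_t,d^\varsigma_t\rangle=\eta^2D_q(t)$, so the pair $(p^\circ_\varsigma,p_\varsigma)$ satisfies \eqref{criterion}. This gives the separation in \eqref{goal}, and also
\begin{equation}\label{KLpair}
\KL(\PP_{p_\varsigma},\PP_{p_\varsigma^\circ})\lesssim\eta^2Nh^{2s+1}.
\end{equation}

Let $X$ record the initial ages of the founders and their dates of death, censored at $T$. Its law is the same under $p_\varsigma$ and $p^\circ_\varsigma$. Given $X$, the rest of the observation has the same law under $p^\circ_\varsigma$ and $p_0$. Indeed, these parameters have the same birth rate, and the same death rate on $\mathcal D_L$. The chain rule and the convexity of $\KL$ give
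\begin{equation}\label{chain}
\KL(\Q,\PP_{p_0})\le\KL(\Q^X,\PP^X_{p_0})+\max_\varsigma\KL(\PP_{p_\varsigma},\PP_{p^\circ_\varsigma}),
\end{equation}
where the superscript denotes the law of $X$.

The initial ages have the same law under $\Q$ and $\PP_{p_0}$, and are independent of $\varsigma$. Condition on them. Suppose that no two founders fall in the same pair $\{2k,2k+1\}$ of translates of $\widetilde\pi_2$. The signs that affect the founders are then independent and uniform. Averaging \eqref{gauge} shows that the founders have independent standard exponential dates of death, exactly as under $p_0$. The conditional divergence is thus zero.

The opposite event has probability at most $N^2/n$. On it, the conditional divergence is $O(N)$ by convexity. Hence $\KL(\Q^X,\PP^X_{p_0})\lesssim N^32^{-N}$. Together with \eqref{KLpair} and \eqref{chain}, this proves \eqref{goal}. \qed

\section{Appendix}

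\subsection{Proof of Proposition \ref{prop smooth}}\label{app smooth}

\subsubsection*{Preliminaries}
A function on $\R^2$ has \emph{regularity $\sigma$ in a direction} if its restrictions to the lines of that direction are bounded in $\mathcal C^\sigma$. We use four classical facts; see \cite[Chapters 2 and 6]{DL} for moduli of smoothness.
\begin{enumerate}
\item[(a)] The space $\mathcal C^\sigma$ does not depend on $n>\sigma$, and it contains $\mathcal H^\sigma$. Its elements satisfy $\omega_1(f,h)\lesssim h^{\sigma'}$ whenever $\sigma'<\sigma$ and $\sigma'\le1$. A bounded function with derivative in $\mathcal C^\sigma$ belongs to $\mathcal C^{\sigma+1}$.
\item[(b)] We have $\omega_n(f_1f_2,h)\lesssim|f_1|_\infty\omega_n(f_2,h)+|f_2|_\infty\omega_n(f_1,h)$. To see this, replace each $f_i$ by a Steklov mean $\bar f_i$, for which $|f_i-\bar f_i|_\infty+h^n|\bar f_i^{(n)}|_\infty\lesssim\omega_n(f_i,h)$. Then apply Leibniz's rule and the Landau--Kolmogorov inequality. In particular, $\mathcal C^\sigma$ is a Banach algebra, hence stable under $\exp$.
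\item[(c)] The modulus $\omega_{2n}$ along a vector $v_1\pm v_2$ is at most a constant times the sum of the moduli $\omega_n$ along $v_1$ and $v_2$. Indeed, if $T_1$ and $T_2$ are translations, every term in the binomial expansion of
\[
(T_1T_2-I)^{2n}=\big((T_1-I)T_2+(T_2-I)\big)^{2n}
\]
contains $(T_1-I)^n$ or $(T_2-I)^n$.
\item[(d)] (Whitney's theorem.) On an interval of length $h$, a continuous function $f$ is uniformly within $C_n\omega_n(f,h)$ of a polynomial of degree less than $n$. Hence
\[
\Big|\int K_h(\tau-t)f(t)dt-f(\tau)\Big|\lesssim\omega_{2\ell+2}(f,h).
\]
\end{enumerate}

Extend $b$ and $\mu$ to $\R^2$ by higher order reflection in each variable, followed by a cutoff in time. The extensions vanish for $t\notin[-1,T+1]$, and keep their H\"older bounds up to a constant. Write $s=s_L$, and let $h\le1$.

\subsubsection*{Completion of the proof}
\noindent{\bf Step 1)} \emph{Removing the mortality.} Let
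\[
\Phi(t,a)=\int_0^\infty\mu(t-v,a-v)\,dv .
\]
This function is bounded, with regularity $\gamma$ in time and $\delta$ in age. Its derivative along $(1,1)$ is $\mu$. By (c) and (a), it has regularity $1+\min(\gamma,\delta)$ along $(1,1)$.

Now write $(1,0)=(1,1)-(0,1)$ and apply (c) again. We find that $\Phi$ also has regularity $\min(\delta,\gamma+1)$ in time. The larger of this number and $\gamma$ is $\min(m,\gamma+1)$, which is at least $s$. Symmetrically, $\Phi$ has regularity $\min(m,\delta+1)$ in age.

Put $\widetilde G(c)=G(c)e^{\Phi(c_+,c_-)}$. Then $g(t,a)=e^{-\Phi(t,a)}\widetilde G(t-a)$, and for $t\in[0,T]$ equation \eqref{renewal} becomes
\begin{equation}\label{renewal2}
\widetilde G(t)=\int_0^\infty k_0(t,a)\widetilde G(t-a)\,da,\qquad k_0(t,a)=b(t,a)e^{\Phi(t,0)-\Phi(t,a)} .
\end{equation}
Let $\rho=\min(\beta,\delta+1,m)$, so that $s\le\rho+\theta$. By (b), both $k_0$ and $e^{-\Phi}$ have regularity $s$ in time and $\rho$ in age.

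Set $\theta_0=\theta$ if $s>1$, and $\theta_0=(s-\rho)_+$ otherwise. In both cases,
\[
\theta_0\le\theta,\qquad\theta_0<\min(s,\delta+1),\qquad\rho+\theta_0\ge s .
\]
Write $\Omega(f,h)=\sup_{|y|\le h}|\Delta_yf|_1$. We have
\begin{equation}\label{L1mod}
\Omega(\widetilde G\one_{\R_-},h)\lesssim h^{\theta_0}.
\end{equation}
If $A=\infty$, this only expresses integrability. If $A<\infty$, the function $g_0e^{\Phi(0,\cdot)}$ is H\"older continuous of order $\theta_0$ by (a), and has bounded support. The jump at $0$ contributes $O(h)$.

\smallskip\noindent{\bf Step 2)} \emph{A convolution estimate.} Let $\bar G$ be a bounded extension of $\widetilde G|_{[0,T]}$ supported in $[-1,T+1]$, and let $G_-=(\widetilde G-\bar G)\one_{\R_-}$. For a bounded continuous function $k$ on $\R^2$, put
\[
F(t,t')=\int_0^{T+1}k(t,a)\bar G(t'-a)\,da+\int_\R k(t,a)G_-(t'-a)\,da .
\]
The function $F_k(t)=F(t,t)$ is bounded and continuous on $\R$. On $[0,T]$, it equals $\int_0^\infty k(t,a)\widetilde G(t-a)da$.

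Differences of $F$ in $t$ fall on $k$. In $t'$, both terms are convolutions, so a difference of order $\ell+1$ can be shared between the factors. In the first term, we put $\ell$ differences on $\bar G$ and one on $k_t\one_{[0,T+1]}$. In the second, we put $\ell$ on $k_t$ and one on $G_-$. With (c), this gives
\begin{equation}\label{conv}
\begin{aligned}
\omega_{2\ell+2}(F_k,h)\lesssim{}&\ot_\ell(k,h)+\omega_\ell(\bar G,h)\big(h|k|_\infty+\oa_1(k,h)\big)\\
&+\oa_\ell(k,h)\,\Omega(G_-,h).
\end{aligned}
\end{equation}

\smallskip\noindent{\bf Step 3)} \emph{Bootstrap.} Let $\rho_0=\min(\rho,1)/2$. Suppose that $\bar G$ can be chosen bounded in $\mathcal C^\sigma$, where $0\le\sigma\le s$ and $\mathcal C^0$ stands for the bounded functions. This is true for $\sigma=0$. By (a) and \eqref{L1mod},
\[
\Omega(G_-,h)\lesssim h^{\theta_0}+h^{\sigma-\rho_0},\qquad\oa_1(k_0,h)\lesssim h^{\rho_0}.
\]
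Therefore \eqref{conv} yields
\[
\omega_{2\ell+2}(F_{k_0},h)\lesssim h^s+h^{\sigma+\rho_0}+h^{\rho+\theta_0}+h^{\rho+\sigma-\rho_0}\lesssim h^{\min(s,\sigma+\rho_0)} .
\]
By \eqref{renewal2}, the product of $F_{k_0}$ and a smooth cutoff is another admissible $\bar G$. After finitely many iterations, we reach $\sigma=s$. On $[0,T]$ we have $G=\bar Ge^{-\Phi(\cdot,0)}$, so the first assertion follows from (b).

\smallskip\noindent{\bf Step 4)} Now $\bar G$ is bounded in $\mathcal C^s$, and $s>\theta_0$. Hence $\Omega(G_-,h)\lesssim h^{\theta_0}$. Apply \eqref{conv} to $k=fe^{-\Phi}$, for which $F_k(t)=\langle g_t,f_t\rangle$ on $[0,T]$. Facts (b) and (d) give, for $h\le\tau\wedge1$,
\begin{equation}\label{tame0}
|\mathcal L_h(f)|\lesssim h^s|f|_\infty+\ot_\ell(f,h)+h^{\theta_0}\oa_\ell(f,h).
\end{equation}
When $s>1$, this is \eqref{tame}. \qed

\subsection{A perturbation estimate for the renewal equation}

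\begin{lem}\label{lem stab}
Let $(b,\mu,g_0)$ and $(b+d,\mu,g_0)$ satisfy Assumption \ref{basic}, with solutions $g$ and $g'$. Let $D(t)=\langle g_t,d_t\rangle$. Then
\[
\sup_{0\le t\le T}\Big(|g'_t-g_t|_1+|G'(t)-G(t)-D(t)|\Big)\le C(T,L)|D|_{L^1[0,T]} .
\]
\end{lem}

\begin{proof}
Subtracting the two renewal equations, we get
\[
(G'-G)(t)=D(t)+\int_0^t(b+d)(t,t-c)S(t,c)(G'-G)(c)\,dc .
\]
Gr\"onwall's lemma gives $\int_0^T|G'-G|\le e^{LT}|D|_1$. Both bounds follow.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGK} P.~K. Andersen, \O. Borgan, R.~D. Gill and N. Keiding. \emph{Statistical Models Based on Counting Processes}. Springer, 1993.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{BHJ} A. Boumezoued, M. Hoffmann and P. Jeunesse. Nonparametric adaptive inference of birth and death models in a large population limit. \emph{Math. Stat. Learn.}, doi:10.4171/MSL/18. Statement numbers refer to arXiv:1903.00673.

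\bibitem{BrownLow} L.~D. Brown and M.~G. Low. A constrained risk inequality with applications to nonparametric functional estimation. \emph{Ann. Statist.}, 24:2524--2535, 1996.

\bibitem{CGG} F. Comte, S. Ga\"iffas and A. Guilloux. Adaptive estimation of the conditional intensity of marker-dependent counting processes. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 47:1171--1196, 2011.

\bibitem{DMH} L. Della Maestra and M. Hoffmann. Nonparametric estimation for interacting particle systems: McKean--Vlasov models. \emph{Probab. Theory Related Fields}, 182, 2022. arXiv:2011.03762.

\bibitem{DL} R.~A. DeVore and G.~G. Lorentz. \emph{Constructive Approximation}. Springer, 1993.

\bibitem{Fan} J.~Y. Fan, K. Hamza, F.~C. Klebaner and Z. Zhong. Estimation of rates in population-age-dependent processes by means of test functions. arXiv:2504.06516, 2025.

\bibitem{GL} A. Goldenshluger and O. Lepski. Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. \emph{Ann. Statist.}, 39:1608--1632, 2011.

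\bibitem{Gordon} W.~J. Gordon. Blending-function methods of bivariate and multivariate interpolation and approximation. \emph{SIAM J. Numer. Anal.}, 8:158--177, 1971.

\bibitem{Keiding} N. Keiding. Statistical inference in the Lexis diagram. \emph{Philos. Trans. Roy. Soc. London A}, 332:487--509, 1990.

\bibitem{KLP} G. Kerkyacharian, O. Lepski and D. Picard. Nonlinear estimation in anisotropic multi-index denoising. \emph{Probab. Theory Related Fields}, 121:137--170, 2001.

\bibitem{Klu} N. Klutchnikoff. Pointwise adaptive estimation of a multivariate function. \emph{Math. Methods Statist.}, 23:132--150, 2014.

\bibitem{Lepski} O.~V. Lepski. A problem of adaptive estimation in Gaussian white noise. \emph{Teor. Veroyatnost. i Primenen.}, 35:459--470, 1990.

\bibitem{MU} I.~W. McKeague and K.~J. Utikal. Inference for a nonlinear counting process regression model. \emph{Ann. Statist.}, 18:1172--1187, 1990.

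\bibitem{Nielsen} J.~P. Nielsen. Marker dependent kernel hazard estimation from local linear estimation. \emph{Scand. Actuar. J.}, 113--124, 1998.

\bibitem{vdG} S. van de Geer. Exponential inequalities for martingales, with application to maximum likelihood estimation for counting processes. \emph{Ann. Statist.}, 23:1779--1801, 1995.

\end{thebibliography}

\end{document}
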